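\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\lap}{\Delta}
\newcommand{\pd}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title[Breathers for defocusing NLS]{Breathers for a defocusing Schr\"odinger equation with nonnegative potential and failure of scattering}
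\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a rapidly decaying solution with time-periodic modulus for a scalar defocusing Schr\"odinger equation on $\R^3$ with a nonnegative, compactly supported potential. The nonlinearity is a compactly supported perturbation of the cubic one, arbitrarily small in $C^N$. As an application, we show that large data scattering and the Morawetz estimates can fail for a defocusing equation that has no standing waves and whose linear part disperses.
\end{abstract}
\maketitle

\section{Introduction}
This article concerns the role of repulsivity in the scattering theory of defocusing Schr\"odinger equations. Every $H^1$ solution of $i\psi_t+\lap\psi=\abs{\psi}^2\psi$ on $\R^3$ scatters. This was derived in \cite{GV} from the Morawetz estimate of \cite{LS},
\begin{equation}\label{M1}
\int_{\R}\int_{\R^3}\frac{\abs{\psi}^4}{\abs x}\,dxdt<\infty,
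\end{equation}
and later in \cite{CKSTT} from the interaction Morawetz estimate
\begin{equation}\label{M2}
\int_{\R}\int_{\R^3}\abs{\psi}^4\,dxdt<\infty.
\end{equation}
When the equation depends on $x$, the identities behind \eqref{M1} and \eqref{M2} acquire a force term. Scattering has been proved when this term has a favorable sign or is small \cite{Hong, CD}, and for a sum of two repulsive potentials \cite{Laf}. Without such a hypothesis, Tao \cite{Tao08} showed that radial solutions in high dimensions approach a compact attractor once the radiation is removed.

If the potential is nonnegative and compactly supported, the linear flow disperses and a defocusing equation has no standing waves. A resolution into standing waves and radiation would then force every solution to scatter. It is therefore natural to ask whether the defocusing sign is enough, with no condition on the force. The possible obstruction is a \emph{breather}, that is, a localized periodic or quasi-periodic solution which is not a standing wave. The problem of excluding breathers is discussed in the introduction of \cite{Tao07}.

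We show that the defocusing sign is not enough. Consider
\begin{equation}\tag{dNLS}
i\psi_t+\lap\psi=V(x)\psi+f(x,\abs{\psi}^2)\psi,\qquad f(x,s)=s+h(x,s),
\end{equation}
where $\psi:\R^{1+3}\to\mathbb C$ and $V,h$ are real. We call the equation defocusing if $f(x,0)=0$ and $\pd_sf>0$. Our main theorem is the following.

\begin{thm}\label{thm1}
Let $N\geq1$ and $0<\epsilon<1$. There exist $V\in C_c^\infty(\R^3)$ and $h\in C_c^\infty(\R^3\times(0,\infty))$ with
\[
V\geq0,\qquad \norm{V}_{C^N}+\norm{h}_{C^N}<\epsilon,
\]
such that dNLS has a solution $\psi\in C^\infty(\R;\mathcal S(\R^3))$ satisfying
\[
\psi(t+T,x)=e^{i\theta}\psi(t,x)
\]
for some $T>0$ and $\theta\in\R$. The modulus $\abs\psi$ is not constant in time.
\end{thm}

Here $\pd_sf\geq1-\epsilon$ everywhere, so the equation is defocusing, and it is the standard cubic equation for large $\abs x$. The theorem has the following consequence.

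\begin{thm}\label{thm2}
Let $V,h,\psi$ be as in Theorem \ref{thm1}. Then dNLS is globally wellposed in $H^1(\R^3)$, its solutions are bounded in $H^1$, and it has no nonzero standing wave in $H^1$. Its linear part satisfies $\|e^{it(\lap-V)}\|_{L^1\to L^\infty}\lesssim\abs t^{-3/2}$. Nevertheless $\psi$ scatters in neither time direction, and both \eqref{M1} and \eqref{M2} fail for it.
\end{thm}

We know of no earlier example in the literature of a nonscattering solution for a scalar, autonomous, defocusing equation on $\R^3$ that has a nonnegative potential and is cubic outside a compact set. Breathers are known for the integrable focusing equation on the line \cite{SY} and for lattice equations, where the continuous spectrum is bounded \cite{Maeda}. In the continuum they are typically destroyed by resonance with the continuous spectrum \cite{Sigal, SW}. See \cite{AC} for nonexistence results based on virial identities.

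\begin{remark}
We do not decide the case $h=0$. The theorems show that a proof of scattering in that case, for all $V\geq0$, must use more than the sign, monotonicity and size of the nonlinearity. The potential depends on $\epsilon$, is not radial, and is not small in scale invariant norms.
\end{remark}

To prove Theorem \ref{thm1} we build the solution first and read off the nonlinearity afterwards, a strategy used for blowup of systems in \cite{Tao18}. A periodic solution is a sum of harmonics $e^{-i\lambda_kt}u_k(x)$. Those with $\lambda_k<0$ are evanescent, and the infinitely many with $\lambda_k>0$ must be prevented from radiating. We show that a small term $h$ can absorb any sufficiently small error in a region where $\abs\psi$ is nonzero and strictly monotone on each half period. So it suffices that, on some sphere, the solution be dominated to high order by two evanescent harmonics.

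The difficulty is that positivity of the energy forces the mean frequency to be positive, and higher frequencies usually cross a barrier more easily. We reverse this with a cavity that communicates with infinity through a long channel. Most of the mass sits in two modes of the cavity with high angular momentum about the axis of the channel. These decay along the channel much faster than the evanescent waves. The use of symmetry to raise the threshold of a waveguide is familiar from the theory of trapped modes \cite{ELV}.

Section \ref{prelim} fixes the notation and recalls some standard estimates. In Section \ref{recover} we recover the nonlinearity from an approximate solution. Section \ref{linear} contains the choice of the potential and the linear estimates, which are used in Section \ref{approx} to build the approximate solution. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{exact} and \ref{app}.

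\section{Preliminaries}\label{prelim}
\subsection{Notation}
We write $x=(x',z)\in\R^2\times\R$ and $r=\abs x$. Fix a smooth radial cutoff $0\leq\chi\leq1$, equal to $1$ for $r\leq1$ and to $0$ for $r\geq2$. The construction depends on a large integer $R$, chosen after all other parameters. We set
\[
\delta=e^{-R},\qquad \Sigma=\{3R-1<r<3R+2\}.
\]
Constants $C,c$ are independent of $R$. We write $g=\cO(\delta^p)$ on a set if every derivative of $g$ satisfies $\abs{\pd^\alpha g}\leq C_\alpha R^{C_\alpha}\delta^p$ there.

Let $\T=\R/2\pi\mathbb Z$. Functions on $\T\times\R^3$ are expanded as
\[
u(t,x)=\sum_{k\in\mathbb Z}u_k(x)e^{-ikt}.
\]
We call $u$ \emph{reversible} if all $u_k$ are real, or equivalently $u(-t,x)=\overline{u(t,x)}$. All solutions and errors below are reversible. Given $V$ and frequencies $\lambda_k=\lambda_0+k\Omega$, put
\[
\cL u=i\Omega\pd_tu+\lambda_0u+\lap u-Vu,\qquad \cN(u)=\abs u^2u,\qquad \cE(u)=\cL u-\cN(u).
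\]
Thus $(\cL u)_k=(\lambda_k+\lap-V)u_k$, and
\begin{equation}\label{ansatz}
\psi(t,x)=e^{-i\lambda_0t}u(\Omega t,x)
\end{equation}
solves dNLS exactly when $\cE(u)=h(x,\abs u^2)u$. We will always have $V=\cO(1)$, and $\Omega$ will tend to a positive limit as $R\to\infty$.

\subsection{Standard estimates}
We use interior elliptic estimates, the maximum principle and the Harnack inequality from \cite{GT}. We also use the unique continuation property of $-\lap+V$ for locally bounded $V$. If $V\geq0$ and $\lambda<0$, then $(-\lap+V-\lambda)^{-1}$ preserves positivity and has norm at most $1/\abs\lambda$ on $L^\infty$.

\begin{lem}\label{harnack}
There is an absolute integer $C_0\geq1$ with the following property. If $R\geq10$ and $s>0$ solves $\lap s=c(x)s$, with $0\leq c(x)\leq2$, on $\{\abs{x'}<1\}\cup\{r>2R\}$, then $s\geq\delta^{C_0-1}s(0)$ on $\Sigma$.
\end{lem}
\begin{proof}
Join the origin to a point of $\Sigma$ by following the $z$ axis and then the sphere $r=3R$. Apply the Harnack inequality in $O(R)$ unit balls along this path.
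\end{proof}

For $\lambda\geq1$ let $G_\lambda$ be convolution with $\cos(\sqrt\lambda r)/(4\pi r)$, so that $(-\lap-\lambda)G_\lambda=I$. On the ball $B=\{r<4R\}$ we have
\begin{equation}\label{free}
\norm{G_\lambda}_{L^2(B)\to L^2(B)}\leq CR\lambda^{-1/2},\qquad \norm{G_\lambda}_{L^2(B)\to L^\infty(B)}\leq CR^{1/2}.
\end{equation}
The first bound is the rescaled resolvent estimate of \cite{Agmon75}. The second follows from Cauchy--Schwarz.

Finally, a smooth even function on $\T$ is a smooth function of
\[
\sigma=\cos t\in[-1,1],
\]
and its $C^j$ norm in $\sigma$ is controlled by its $C^{2j}$ norm in $t$ \cite{Whitney}. The same holds with parameters. This applies to $\abs u^2$ when $u$ is reversible.

\section{Conservation of Mass and Recovery of the Nonlinearity}\label{recover}
Where $u\neq0$, we have the local conservation law
\begin{equation}\label{mass}
\im\big(\bar u\,\cE(u)\big)=\frac\Omega2\pd_t\abs u^2+\dv(\abs u^2b),\qquad b=\im\frac{\nabla u}{u}.
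\end{equation}
So $\cE(u)/u$ is real exactly when the density $\abs u^2$ solves a continuity equation. The vector field $b$ does not change if $u$ is multiplied by a positive function.

\begin{lem}\label{realize}
For all integers $N,p\geq1$ there is an integer $P(N,p)$ with the following property. Fix $d>0$. For each large $R$, let $\cZ\subset\R^3$ be a bounded open set and let $\tilde u$ be smooth and reversible on $\T\times\cZ$. Suppose that
\begin{enumerate}
\item[(i)] $\tilde u=\cO(1)$, $\abs{\tilde u}^2\geq\delta^p$ and $\big|\pd_\sigma\abs{\tilde u}^2\big|\geq\delta^p$;
\item[(ii)] $b=\im(\nabla\tilde u/\tilde u)$ satisfies $\abs b\leq\Omega d/(4\pi)$, and each derivative of $b$ is bounded uniformly in $R$;
\item[(iii)] $\cE(\tilde u)=\cO(\delta^{P(N,p)})$, and $\cE(\tilde u)=0$ within distance $d$ of $\pd\cZ$.
\end{enumerate}
Then for large $R$ there are a smooth $u$, equal to $\tilde u$ near $\pd\cZ$, and a real $h\in C_c^\infty(\cZ\times(0,\infty))$ such that
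\[
\cE(u)=h(x,\abs u^2)u,\qquad \norm h_{C^N}\leq\delta,\qquad \pd_\sigma\abs u^2\neq0.
\]
\end{lem}
\begin{proof}
Write $P=P(N,p)$. Cut off $b$ in $x$ within distance $d/4$ of $\pd\cZ$, and solve
\begin{equation}\label{transport}
\frac\Omega2\pd_t\varrho+\dv(\varrho b)=-\im\big(\overline{\tilde u}\,\cE(\tilde u)\big),\qquad \varrho(0,x)=0.
\end{equation}
Both $b$ and the right side are odd and $2\pi$-periodic in $t$. Hence $\varrho(-t,x)$ and $\varrho(2\pi-t,x)$ solve the same equation, and they agree with $\varrho$ at $t=0$ and $t=\pi$ respectively. By uniqueness $\varrho$ is even and $2\pi$-periodic.

For $0\leq t\leq\pi$ the characteristics move by at most $d/2$. So $\varrho$ vanishes within distance $d/2$ of $\pd\cZ$, and the cutoff plays no role. By (ii) and (iii), $\varrho=\cO(\delta^P)$. Set
\[
\rho=\abs{\tilde u}^2+\varrho,\qquad u=\Big(1+\frac{\varrho}{\abs{\tilde u}^2}\Big)^{1/2}\tilde u,\qquad W=\frac{\cE(u)}{u}.
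\]
Then $\abs u^2=\rho$, and $W$ is real by \eqref{mass} and \eqref{transport}. It is also even in $t$ and compactly supported in $\cZ$. By (i) and the chain rule,
\[
\norm W_{C^{2N}}\leq R^C\delta^{P-C_Np},
\]
where $C_N$ denotes a constant depending only on $N$.

Regard $\rho$ and $W$ as functions of $(x,\sigma)$, and extend them past $\sigma=\pm1$ by the linear extension operator of \cite{Seeley}. Let $J=\{\abs\sigma<1+\delta^{p+1}\}$. Since $\rho=\cO(1)$, for $P>p$ and large $R$ we have $\rho\geq\delta^p/2$ and $\abs{\pd_\sigma\rho}\geq\delta^p/2$ on $\cZ\times J$. Thus $(x,\sigma)\mapsto(x,\rho(x,\sigma))$ is a diffeomorphism from $\cZ\times J$ onto an open subset of $\cZ\times(0,\infty)$.

Take $\beta\in C_c^\infty(J)$, equal to $1$ on $[-1,1]$, with $|\beta^{(j)}|\lesssim\delta^{-j(p+1)}$. Define
\[
h(x,\rho(x,\sigma))=\beta(\sigma)W(x,\sigma),
\]
and extend $h$ by zero. Each of the first $N$ derivatives of the inverse diffeomorphism is at most $R^C\delta^{-C_Np}$. Therefore $\norm h_{C^N}\leq R^C\delta^{P-C_Np}$ with a larger $C_N$, and it suffices to take $P\geq C_Np+2$.
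\end{proof}

\section{The Potential and Linear Estimates}\label{linear}
Given $N$, we fix the integers
\begin{equation}\label{constants}
\begin{gathered}
P_1=\max\{P(N,3),3C_0\},\qquad p=2P_1+5C_0,\\
P=\max\{P(N,p),P_1+6C_0\},\qquad m=(P+1)^2.
\end{gathered}
\end{equation}
It is essential that $C_0$ is absolute, so that $m$ can be chosen after $P$.

\subsection{Choice of the potential}
Let $\cH$ be the space of real $L^2(\R^3)$ functions that are odd across each of $m$ equally spaced planes containing the $z$ axis. Let $\cH^+$ and $\cH^-$ be the subspaces of functions even and odd in $z$. A product of three bounded elements of $\cH$ lies in $\cH$. Put
\[
H_*=-\lap+\abs{x'}^2,\qquad V_0(x)=\abs{x'}^2\big(1-\chi(x/L)\big).
\]
The planar oscillator $-\lap_{x'}+\abs{x'}^2$ has eigenvalues $2,4,6,\dots$. Elements of $\cH$ contain only angular momenta of size at least $m$, so only the eigenvalues $E\geq2m+2$ occur in $\cH$. Hence the essential spectrum of $-\lap+V_0$ on $\cH$ starts at $2m+2$.

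Let $\omega_1$ and $\omega_2$ be the bottoms of the spectrum of $-\lap+V_0$ on $\cH$ and $\cH^-$. Test functions supported in $\{r<L\}$ give $\omega_2=O(L^{-2})$. We fix $L$ so that $\omega_2<1/(P+2)$. The numbers $\omega_1,\omega_2$ are the Dirichlet ground state energies of a wedge of angle $\pi/m$ and of its half $z>0$. They are therefore simple eigenvalues on $\cH^+$ and $\cH^-$ respectively, and $0<\omega_1<\omega_2$. The normalized eigenfunctions $\phi_1\in\cH^+$ and $\phi_2\in\cH^-$ can be taken positive in the wedge and in the half wedge.

Since $\phi_2$ vanishes at $z=0$, the half wedge contains a closed ball of some radius $2d$ on which $\abs{x'}>1$ and $\phi_1>2\phi_2>0$. Let $Z$ be the union of the corresponding open ball and its images under the group generated by the reflections above and $z\mapsto-z$. Let $Z'$ be the union of the concentric open balls of radius $d$. Fix a nonzero $q\in C_c^\infty(Z')$, $q\geq0$, invariant under this group. For a parameter $\mu\geq0$ we define
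\begin{equation}\label{defV}
H=-\lap+V_0+\mu q,\qquad V=\chi(x/R)V_0+\mu q.
\end{equation}
From now on $\omega_1,\omega_2,\phi_1,\phi_2$ refer to $H$, and
\[
\omega_k=\omega_1+(k-1)(\omega_2-\omega_1),\qquad k\in\mathbb Z.
\]
By continuity there is $\mu_0>0$ such that, for $0\leq\mu\leq\mu_0$,
\begin{equation}\label{modes}
0<\omega_1<\omega_2<\frac1{P+2},\qquad \abs{\phi_1}>2\abs{\phi_2}>0\ \text{ on }\overline Z.
\end{equation}
Let $A_R=-\lap+\chi(x/R)V_0$, and let $\spec A_R$ be its Dirichlet spectrum in $B=\{r<4R\}$. This operator does not depend on $\mu$.

\begin{lem}\label{nonres}
For almost every $\mu\in(0,\mu_0)$ the following hold.
\begin{enumerate}
\item[(a)] $\omega_k\neq0$ for all $k$.
\item[(b)] If $k\leq P+1$ and $k\neq1,2$, then $\omega_k$ is not in the spectrum of $H$ on $\cH$.
\item[(c)] For all large integers $R$, $\dist(\omega_k,\spec A_R)\geq R^{-25}$ whenever $\abs{\omega_k}\leq2R^8$.
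\end{enumerate}
\end{lem}
\begin{proof}
For $j=1,2$ the derivative in $\mu$ is $\omega_j'=\int q\phi_j^2$. So $\omega_1'>4\omega_2'>0$ by \eqref{modes}. Since
\[
\omega_k'=(k-1)\omega_2'-(k-2)\omega_1',
\]
there is $c>0$ with $\omega_k'\geq c$ for $k\leq2$ and $\omega_k'\leq-c$ for $k\geq3$. This gives (a).

For $k\leq0$, (b) holds because $\omega_k<\omega_1$. For $3\leq k\leq P+1$ we have $\omega_k<1$. The spectrum of $H$ on $\cH$ below $1$ consists of finitely many eigenvalues, each nondecreasing in $\mu$. Each of them meets $\omega_k$ at most once.

For (c), note that $O(R^8)$ values of $k$ are involved. By comparison with the Laplacian, $A_R$ has $O(R^{15})$ eigenvalues below $3R^8$. The set of $\mu$ for which the inequality fails at a given $R$ thus has measure $O(R^{-2})$. Now apply the Borel--Cantelli lemma.
\end{proof}
We fix such a $\mu$.

\subsection{Solutions with fast decay in the channel}
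Fix $K\in[P,P+1]$ such that $K^2+\omega_k$ is not an even integer for any $k$. Define
\begin{align*}
X&=\{w:e^{K\abs z}w\in L^2(\R^3)\},\\
\cF&=\{w:e^{K\abs z+j\abs{x'}}\pd^\alpha w\in L^2(\R^3)\text{ for all }j,\alpha\},
\end{align*}
with the corresponding norm and seminorms. Every derivative of an element of $\cF$ is $O(e^{-Kr})$.

\begin{lem}\label{fast}
Let $k\in\mathbb Z$.
\begin{enumerate}
\item[(a)] If $\omega_k<1$, $w\in\cH$ and $(H-\omega_k)w\in\cF$, then $w\in\cF$.
\item[(b)] There are continuous linear maps $T_k:\cF\to\cF$ and $S_k:\cF\to C_c^\infty(Z')$, the second of finite rank, such that
\[
(H-\omega_k)T_kg=g+S_kg.
\]
\end{enumerate}
\end{lem}
\begin{proof}
We first show that $w\in X$ and $(H-\omega_k)w=g\in\cF$ imply $w\in\cF$, with continuous bounds. Following Agmon \cite{Agmon82}, let $\varphi=\min\{e^{K\abs z+j\abs{x'}},n\}$ and pair the equation with $\varphi^2w$. This gives
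\[
\int\big(V_0-\omega_k-K^2-j^2\big)\varphi^2w^2\,dx\leq\int\varphi^2wg\,dx.
\]
The bracket is at least $1$ for $\abs{x'}\geq C_j$. For $\abs{x'}\leq C_j$ we have $\varphi\lesssim e^{K\abs z}$. Hence $\norm{\varphi w}_2\lesssim\norm{\varphi g}_2+\norm w_X$, and we let $n\to\infty$. Interior estimates bound the derivatives at the cost of powers of $1+\abs{x'}$, which are absorbed by increasing $j$. It remains to prove the lemma with $X$ in place of $\cF$.

Expand in eigenfunctions of the planar oscillator. Then $H_*-\omega_k$ becomes a direct sum of operators $-\pd_z^2+\kappa^2$, where $\kappa^2=E-\omega_k\neq K^2$.

If $\kappa^2>K^2$, the inverse is convolution with $e^{-\kappa\abs z}/(2\kappa)$. Its norm on $e^{-K\abs z}L^2(\R)$ is at most $1/(\kappa(\kappa-K))$, which is bounded uniformly in $E$.

There are finitely many summands with $\kappa^2<K^2$. For these, variation of constants from $+\infty$ and from $-\infty$ gives solutions that lie in the weighted space on the respective half lines. They coincide exactly when the right side is orthogonal to the two homogeneous solutions. So each such summand is injective, with closed range of codimension two.

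In (a) only the first case occurs, because $2m+2>K^2+1$. Since $H-H_*$ is a compactly supported potential, $(H_*-\omega_k)w\in X$, and so $w\in X$.

For (b), we have shown that $H_*-\omega_k$ is Fredholm on $X$, with domain $\{w\in X:H_*w\in X\}$. The same is true of its relatively compact perturbation $H-\omega_k$. The annihilator of the range is a finite dimensional space of solutions of $(H-\omega_k)\varphi=0$. By unique continuation no nonzero element of this space vanishes on $Z'$. Hence the range has a finite dimensional complement contained in $C_c^\infty(Z')$. Let $-S_k$ be the projection onto this complement along the range. We obtain $T_kg$ by applying a bounded right inverse to $g+S_kg$.
\end{proof}

\subsection{Estimates in a ball}
For the rest of this section, the frequencies $\lambda_k=\lambda_0+k\Omega$ are assumed to satisfy
\begin{equation}\label{freq}
\abs{\lambda_k-\omega_k}\leq C(1+\abs k)\delta^2.
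\end{equation}
By Lemma \ref{nonres}(a), $\inf_k\abs{\lambda_k}\geq c>0$ for large $R$.

\begin{lem}\label{ball}
For large $R$ there are real linear operators $Q_k$ on $L^\infty(B)$ with $(A_R-\lambda_k)Q_k=I$ in $B$ and $\norm{Q_k}\leq R^C$, uniformly in $k$.
\end{lem}
\begin{proof}
For $\lambda_k\leq R^8$ we take the Dirichlet resolvent. If $\lambda_k<-R^8$, the bound follows from the maximum principle. If $\abs{\lambda_k}\leq R^8$, the $L^2$ norm of the resolvent is at most $2R^{25}$ by Lemma \ref{nonres}(c) and \eqref{freq}. The equation then bounds $\norm{\lap Q_kg}_2$, and $\norm{Q_kg}_\infty\leq CR^{1/2}\norm{\lap Q_kg}_2$.

For $\lambda_k>R^8$ we take
\[
Q_k=G_{\lambda_k}\big(I+\chi(x/R)V_0G_{\lambda_k}\big)^{-1}.
\]
Since $\chi(x/R)V_0\leq4R^2$, the estimates \eqref{free} show that the Neumann series converges on $L^2(B)$ and give the required bound.
\end{proof}

\subsection{Estimates outside a ball}
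Let $R_0=2R$, so that $V=0$ for $r\geq R_0$. For a spherical harmonic $g$ of degree $\ell$ put $\abs g_*=(2\ell+1)^{1/2}\norm g_{L^2(S^2)}$, where $S^2$ has measure one. Let $u_{k\ell}(r)$ be the component of degree $\ell$ of $u_k$ on the sphere of radius $r$. For $\gamma\geq1$ let
\[
\norm{u(r)}_\gamma=\sum_{k,\ell}2^{\abs k}\gamma^\ell\abs{u_{k\ell}(r)}_*.
\]
This norm is submultiplicative and dominates the supremum norm (see the appendix). Define
\[
\norm u_Y=\sup_{r\geq R_0}r\norm{u(r)}_{r/R_0},\qquad \norm g_{Y'}=\int_{R_0}^\infty r\norm{g(r)}_{r/R_0}\,dr.
\]
Since $\int_{R_0}^\infty r^{-2}dr\leq1$, we have
\begin{equation}\label{tri}
\norm{u\bar vw}_{Y'}\leq\norm u_Y\norm v_Y\norm w_Y.
\end{equation}

\begin{lem}\label{ext}
On $\{r>R_0\}$ the operator $\cL$ has a right inverse $\mathcal G$ that preserves reversibility and satisfies $\norm{\mathcal Gg}_Y\leq C\norm g_{Y'}$. Moreover, if $u$ is smooth and bounded on $\{r\geq R_0\}$ and has only harmonics with $\lambda_k<0$, then
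\begin{equation}\label{poisson}
\norm u_Y\leq R_0\norm{u(R_0)}_1+C\norm{\cL u}_{Y'}.
\end{equation}
\end{lem}
\begin{proof}
With $y=ru_{k\ell}$ and $F=rg_{k\ell}$, the equation $\cL u=g$ reads
\[
y''+\Big(\lambda_k-\frac{\ell(\ell+1)}{r^2}\Big)y=F.
\]
Here $y$ takes values in a Euclidean space, whose norm $\abs\cdot_*$ we write as $\abs\cdot$. Let $\kappa=\abs{\lambda_k}^{1/2}\geq c$.

Suppose $\lambda_k>0$, and set $\xi=y'+\ell y/r$. Then
\[
y'=\xi-\frac\ell ry,\qquad \xi'=\frac\ell r\xi-\kappa^2y+F.
\]
So $M=(\abs\xi^2+\kappa^2\abs y^2)^{1/2}$ satisfies $\abs{M'}\leq\ell M/r+\abs F$. For compactly supported $F$ we take the solution that vanishes for large $r$, and then we extend by density. It satisfies
\begin{equation}\label{open}
\abs{y(r)}\leq\frac1\kappa\int_r^\infty\Big(\frac{r'}r\Big)^\ell\abs{F(r')}\,dr'.
\end{equation}

Suppose $\lambda_k<0$. Both $r^{-\ell}$ and $e^{-\kappa r}$ are supersolutions for the operator $-\pd_r^2+\kappa^2+\ell(\ell+1)/r^2$. By the maximum principle, its Dirichlet Green function on $(R_0,\infty)$ satisfies
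\begin{equation}\label{closed}
0\leq G(r,r')\leq\frac1{2\kappa}\min\Big\{e^{-\kappa\abs{r-r'}},\Big(\frac{r'}r\Big)^\ell\Big\}.
\end{equation}
In this case we take $y=-\int G(r,r')F(r')\,dr'$.

In both cases $r^\ell\abs{y(r)}\leq C\int_{R_0}^\infty(r')^\ell\abs{F(r')}dr'$, and summing in $k,\ell$ gives the bound for $\mathcal G$. For \eqref{poisson}, a solution of at most linear growth differs from the Green function solution by the decaying homogeneous solution. The latter is bounded by
\begin{equation}\label{hom}
\abs{y(R_0)}\min\big\{(R_0/r)^\ell,e^{-\kappa(r-R_0)}\big\}.
\end{equation}
Summing again completes the proof.
\end{proof}

\section{The Approximate Solution}\label{approx}
The approximate solution has three parts: an oscillation $U$ in the cavity, a much smaller evanescent wave $v$, and a correction $w$ for their interaction. Each is a trigonometric polynomial in $t$ whose degree is independent of $R$.

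For such a polynomial we write $g=\cO_\cF(\delta^j)$ if each seminorm in $\cF$ of each coefficient is at most $CR^C\delta^j$. This property is preserved under multiplication by $V_0$, and by trigonometric polynomials of fixed degree that are $\cO(1)$ on $\R^3$. Since $K\geq P$,
\begin{equation}\label{tail}
g=\cO_\cF(1)\quad\Longrightarrow\quad g=\cO(\delta^P)\ \text{ on }\{r\geq R\}.
\end{equation}

\subsection{The oscillation in the cavity}
Let
\[
U^{(0)}=\phi_1e^{-it}+\tau\phi_2e^{-2it}.
\]
By \eqref{modes} we can fix $0<\tau<1$ so small that
\begin{equation}\label{tau}
\Big|\im\frac{\nabla U^{(0)}}{U^{(0)}}\Big|\leq\frac{(\omega_2-\omega_1)d}{8\pi}\quad\text{on }\T\times Z.
\end{equation}
We look for a finite Poincar\'e--Lindstedt expansion
\[
U=\sum_{j=0}^{P-1}\delta^{2j+1}U^{(j)},\qquad \lambda_k=\omega_k+\sum_{j=1}^{P-1}\delta^{2j}\omega_k^{(j)},
\]
with $\omega_k^{(j)}$ affine in $k$, such that
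\begin{equation}\label{eqU}
\sum_k(\lambda_k-H)U_ke^{-ikt}-\cN(U)=\cO_\cF(\delta^{2P+1}).
\end{equation}
We require that $U^{(j)}_k$ vanish unless $1-j\leq k\leq2+j$, and that it lie in $\cF\cap\cH^+$ for odd $k$ and in $\cF\cap\cH^-$ for even $k$. This holds for $j=0$ by Lemma \ref{fast}(a).

At order $\delta^{2j+1}$ the equation is
\[
(H-\omega_k)U^{(j)}_k=\omega_k^{(j)}U_k^{(0)}+g^{(j)}_k.
\]
Here $g^{(j)}$ is determined by the earlier terms, and it has the harmonics, decay and symmetries required of $U^{(j)}$. For $k=1,2$ we choose $\omega_k^{(j)}$ to make the right side orthogonal to $\phi_k$. The equation is then solvable because $\omega_k$ is a simple isolated eigenvalue in the relevant class. These two choices determine $\omega_k^{(j)}$ for all $k$. For the other $k$ the equation is solvable by Lemma \ref{nonres}(b). In all cases $\omega_k<1$, so the solution is in $\cF$ by Lemma \ref{fast}(a).

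This proves \eqref{eqU}. It also fixes the frequencies $\lambda_k$, which satisfy \eqref{freq}. Together with \eqref{defV}, this defines the operator $\cL$.

\subsection{The evanescent wave}
Let $a$ be the integer with $\omega_{a+P}<0<\omega_{a+P+1}$. By \eqref{modes}, for large $R$ we have $-1<\lambda_{a-1}<\lambda_a<0$. Put
\[
s_k=(-\lap+V-\lambda_k)^{-1}q,\qquad k=a-1,a.
\]
These functions are positive and $\cO(1)$. Comparison with the Dirichlet problem in a fixed ball containing $Z$ gives $s_k(0)\geq c$. On $\{\abs{x'}<1\}\cup\{r>2R\}$ we have $q=0$ and $0\leq V-\lambda_k\leq2$. So Lemma \ref{harnack} gives, for large $R$,
\begin{equation}\label{lower}
s_k\geq\delta^{C_0}\quad\text{and}\quad 1/s_k=\cO(\delta^{-C_0})\quad\text{on }\Sigma.
\end{equation}
For the second statement we used $\abs{\pd^\alpha s_k}\leq C_\alpha s_k$ on $\Sigma$, which follows from interior estimates and the Harnack inequality.

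Define $v^{(0)}=s_ae^{-iat}+\delta^{3C_0}s_{a-1}e^{-i(a-1)t}$. For $1\leq j\leq P-1$, let $v^{(j)}$ be the bounded solution of
\[
\cL v^{(j)}=\sum_{j_1+j_2+j_3=j-1}v^{(j_1)}\overline{v^{(j_2)}}v^{(j_3)}
\]
with the same harmonics as the right side. By induction these harmonics satisfy $a-1-j\leq k\leq a+j$. They all have $\lambda_k\leq-c$, so $v^{(j)}$ exists and is $\cO(1)$ on $\R^3$. By \eqref{poisson}, \eqref{tri} and induction, $\|v^{(j)}\|_Y\leq R^C$. Set
\[
\eta=\delta^{P_1},\qquad v=\sum_{j=0}^{P-1}\eta^{2j+1}v^{(j)}.
\]
The terms of $\cE(v)$ of orders $\eta^3,\dots,\eta^{2P-1}$ cancel. Hence
\begin{equation}\label{eqv}
\cE(v)=\eta\cL v^{(0)}+\cO(\eta^{2P+1}),\qquad \norm v_Y\leq R^C\eta,\qquad \norm{\cE(v)}_{Y'}\leq R^C\eta^{2P+1}.
\end{equation}
The function $\cL v^{(0)}$ is $\cO(1)$ and is supported in $Z'$.

\subsection{The interaction}
The product of $U$ and $v$ contains positive frequencies and is not in the class $\cH$. Left alone, it would pass through the channel as easily as $v$. We prevent this with Lemma \ref{fast}(b). Let
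\[
\Phi(w)=\cN(U+v+w)-\cN(U)-\cN(v)-\sum_k(\lambda_k-\omega_k)w_ke^{-ikt},
\]
and define
\[
w^0=0,\qquad w^{n+1}_k=-T_k\Phi(w^n)_k,\qquad w=w^P.
\]
Every term of $\Phi(w)$ contains a factor $U$ or $w$, or a conjugate of one. We have $U=\cO_\cF(\delta)$, $v=\cO(\eta)$ and $\eta\leq\delta^3$. Therefore $\Phi(0)=\cO_\cF(\delta^2\eta)$, and by induction
\[
w^{n+1}-w^n=\cO_\cF(\delta^{2n+2}\eta),\qquad \Phi(w^{n+1})-\Phi(w^n)=\cO_\cF(\delta^{2n+4}\eta).
\]
Only finitely many $k$ occur, and
\begin{equation}\label{eqw}
(\omega_k-H)w_k-\Phi(w)_k=S_k\Phi(w^{P-1})_k+\Phi(w^{P-1})_k-\Phi(w^P)_k.
\end{equation}

Put $u^{\rm app}=U+v+w$. Then $\cE(u^{\rm app})$ is the sum of $\cE(v)$, the left side of \eqref{eqU}, the function whose coefficients are given by \eqref{eqw}, and the truncation error $(1-\chi(x/R))V_0(U+w)$. By \eqref{tail} the last term is $\cO(\delta^P)$. We conclude that
\begin{equation}\label{eqapp}
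\cE(u^{\rm app})=F+e,\qquad F=\cO(\eta),\qquad e=\cO(\delta^P),
\end{equation}
where $F$ is supported in $Z'$. Moreover
\begin{equation}\label{shape}
u^{\rm app}=\delta U^{(0)}+\cO(\delta^2)\ \text{ on }\R^3,\qquad u^{\rm app}=v+\cO(\delta^P)\ \text{ on }\{r\geq R\}.
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{exact}
We correct $u^{\rm app}$ in the ball $B$, correct $v$ in the exterior region, and join the two results in $\Sigma$.

\subsection{The interior solution}
The norm $\norm y_B=\sum_k2^{\abs k}\norm{y_k}_{L^\infty(B)}$ is submultiplicative. Since $u^{\rm app}$ and $e$ have fixed degree, $\norm{u^{\rm app}}_B\leq R^C\delta$ and $\norm e_B\leq R^C\delta^P$. Consider the system
\[
y_k=-Q_k\big(\cN(u^{\rm app}+y)-\cN(u^{\rm app})-e\big)_k,\qquad k\in\mathbb Z.
\]
By Lemma \ref{ball}, the right side has Lipschitz constant at most $R^C\delta^2$ on $\{\norm y_B\leq\delta\}$. Hence for large $R$ there is a reversible solution with $\norm y_B\leq R^C\delta^P$.

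We apply interior estimates repeatedly to the elliptic equations for the $y_k$. Each step costs a power of $R$ and a power of $1+\abs k$, and the latter is absorbed by the weight $2^{\abs k}$. Thus $y=\cO(\delta^P)$ for $r\leq4R-1$. Since $-\lap+V=A_R+\mu q$, the function $u^{\rm in}=u^{\rm app}+y$ satisfies
\begin{equation}\label{eqin}
\cE(u^{\rm in})=F-\mu qy\quad\text{in }B.
\end{equation}
The right side is $\cO(\eta)$ and is supported in $Z'$.

\subsection{The exterior solution}
By Lemma \ref{ext}, \eqref{tri} and \eqref{eqv}, the equation
\[
\tilde y=\mathcal G\big(\cN(v+\tilde y)-\cN(v)-\cE(v)\big)
\]
can be solved by contraction, with $\norm{\tilde y}_Y\leq R^C\eta^{2P+1}$. As above, $\tilde y=\cO(\delta^P)$ for $r\geq R_0+1$. The function $u^{\rm out}=v+\tilde y$ is reversible and satisfies $\cE(u^{\rm out})=0$ for $r>R_0$.

We claim that, for fixed $R$ and every integer $n\geq1$,
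\begin{equation}\label{decay}
\norm{u^{\rm out}(r)}_1\lesssim_n r^{-n}.
\end{equation}
The case $n=1$ holds because $u^{\rm out}\in Y$. Assume \eqref{decay} for some $n$. The components with $\ell\geq n$ contribute $O(r^{-n-1})$, again because $u^{\rm out}\in Y$. For $\ell<n$ we use $\norm{\cN(u^{\rm out})(r)}_1\lesssim r^{-3n}$. Since $v$ has no harmonics with $\lambda_k>0$, the estimate \eqref{open} applies to these harmonics of $u^{\rm out}$. Together they contribute at most
\[
Cr^{-1-\ell}\int_r^\infty(r')^{\ell+1-3n}\,dr'\lesssim r^{1-3n}\lesssim r^{-n-1}.
\]
By \eqref{closed} and \eqref{hom}, the harmonics with $\lambda_k<0$ contribute $O(r^{-3n})$. This proves \eqref{decay}. By interior estimates all derivatives of $u^{\rm out}$ decay rapidly as well.

\subsection{Matching}
Let $\zeta(r)$ be a smooth cutoff, equal to $1$ for $r\leq3R$ and to $0$ for $r\geq3R+1$, with derivatives bounded independently of $R$. Put
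\[
\tilde u=\zeta u^{\rm in}+(1-\zeta)u^{\rm out}.
\]
On $\Sigma$ both $u^{\rm in}$ and $u^{\rm out}$ are exact solutions, and both equal $v+\cO(\delta^P)$. Together with \eqref{eqin}, this shows that $\cE(\tilde u)$ is supported in $Z'\cup\{3R\leq r\leq3R+1\}$. It is $\cO(\delta^{P_1})$ on the first set and $\cO(\delta^P)$ on the second. We now check the hypotheses of Lemma \ref{realize} on $Z$ and on $\Sigma$.

On $Z$ we have $\tilde u=\delta(U^{(0)}+\cO(\delta))$ by \eqref{shape}. By \eqref{modes}, both
\[
|U^{(0)}|\geq\abs{\phi_1}-\tau\abs{\phi_2}\qquad\text{and}\qquad \big|\pd_\sigma|U^{(0)}|^2\big|=2\tau\abs{\phi_1\phi_2}
\]
are bounded below by a positive constant. So (i) holds with exponent $3$. Condition (ii) follows from \eqref{tau}, and (iii) holds because $P_1\geq P(N,3)$.

On $\Sigma$, the choices \eqref{constants} give $\tilde u=\eta(v^{(0)}+\cO(\delta^{6C_0}))$. By \eqref{lower},
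\[
\tilde u=\eta s_ae^{-iat}\big(1+\cO(\delta^{2C_0})\big),\qquad \pd_\sigma|v^{(0)}|^2=2\delta^{3C_0}s_as_{a-1}\geq2\delta^{5C_0}.
\]
Hence, for large $R$, both $\abs{\tilde u}^2$ and $\pd_\sigma\abs{\tilde u}^2$ are at least $\eta^2\delta^{5C_0}=\delta^p$. Also $\im(\nabla\tilde u/\tilde u)=\cO(\delta^{2C_0})$. So (i) and (ii) hold, with $1$ in place of $d$, and (iii) holds because $P\geq P(N,p)$.

We apply Lemma \ref{realize} on these two disjoint sets. This gives a smooth, rapidly decaying $u$ on $\T\times\R^3$ and a real $h\in C_c^\infty(\R^3\times(0,\infty))$ such that
\[
\cE(u)=h(x,\abs u^2)u,\qquad \norm h_{C^N}\leq\delta.
\]
The modulus of $u$ depends on time at every point of $Z$. Thus \eqref{ansatz} is a solution of dNLS of the required form, with the nonnegative potential \eqref{defV}.

It remains to make the potential small. For $\Lambda=R^2$, replace $\psi$, $V$ and $h$ by
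\[
\Lambda^{-1}\psi(t/\Lambda^2,x/\Lambda),\qquad \Lambda^{-2}V(x/\Lambda),\qquad \Lambda^{-2}h(x/\Lambda,\Lambda^2s).
\]
This preserves the form of dNLS. Since $\norm V_{C^N}\leq CR^2$ before rescaling, the new coefficients satisfy
\[
\norm V_{C^N}+\norm h_{C^N}\leq CR^{-2}+R^{4N}e^{-R}.
\]
The right side is less than $\epsilon$ for large $R$. \qed

\section{Application to Scattering}\label{app}
We now prove Theorem \ref{thm2}.

\subsection{Global existence and linear decay}
The equation is the cubic equation plus the term $(V+h(x,\abs\psi^2))\psi$, which is smooth and globally Lipschitz in $\psi$. The standard theory \cite{Caz} gives local wellposedness in $H^1$, with conservation of the mass and of the energy
\[
\int_{\R^3}\Big(\abs{\nabla\psi}^2+V\abs\psi^2+\int_0^{\abs\psi^2}f(x,s)\,ds\Big)dx.
\]
All three terms are nonnegative, so solutions are global and bounded in $H^1$.

The operator $-\lap+V$ has no eigenvalues. Indeed $V\geq0$ excludes the nonpositive ones, and the result of \cite{IJ} recalled below excludes the positive ones. By the maximum principle it has no resonance at zero. For $V\in C_c^\infty(\R^3)$, these spectral conditions imply the stated dispersive estimate \cite{JSS}.

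\subsection{Absence of standing waves}
Suppose $e^{-i\omega t}\phi$ is a solution with $0\neq\phi\in H^1$. Then
\[
(-\lap+W)\phi=\omega\phi,\qquad W=V+f(x,\abs\phi^2)\geq0.
\]
Pairing with $\phi$ gives $\omega>0$. On the other hand $W\in L^{3/2}(\R^3)$, and Schr\"odinger operators on $\R^3$ with such potentials have no positive eigenvalues \cite{IJ}. This is a contradiction.

\subsection{Failure of scattering}
Let $\psi$ be the solution from Theorem \ref{thm1}. If it scattered in $L^2$ as $t\to\infty$ or as $t\to-\infty$, to a solution of the linear equation with or without $V$, then the dispersive estimate would give $\psi(t)\rightharpoonup0$ in that limit. But $\psi(nT)=e^{in\theta}\psi(0)$ for all $n\in\mathbb Z$, and $\psi(0)\neq0$. Finally, $\abs\psi$ is periodic in time and not identically zero, so the integrals in \eqref{M1} and \eqref{M2} diverge. \qed

\appendix
\section{A product estimate on the sphere}
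The norm $\sum_\ell\abs{g_\ell}_*$ is that of the Fourier algebra of $SO(3)$ \cite{Eymard}. We include a proof of the properties used above.

Let $\pi_\ell$ be the irreducible representation of dimension $2\ell+1$, and let $e_\ell$ be a unit vector fixed by the rotations about the $z$ axis. A spherical harmonic $g$ of degree $\ell$, viewed as a function of $A\in SO(3)$, has the form $\langle\pi_\ell(A)e_\ell,\xi\rangle$. Schur orthogonality gives $\abs\xi=\abs g_*$. In particular $\norm g_\infty\leq\abs g_*$.

Let $g'$ have degree $\ell'$ and correspond to $\xi'$. The representation $\pi_\ell\otimes\pi_{\ell'}$ is a sum of the $\pi_j$ with $j\leq\ell+\ell'$, each occurring at most once. Decompose accordingly
\[
e_\ell\otimes e_{\ell'}=\sum_jc_je_j,\qquad \xi\otimes\xi'=\sum_j\xi_j.
\]
The component of $gg'$ of degree $j$ is $c_j\langle\pi_j(A)e_j,\xi_j\rangle$. By Cauchy--Schwarz, for $\gamma\geq1$,
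\[
\sum_j\gamma^j\abs{(gg')_j}_*\leq\gamma^{\ell+\ell'}\sum_j\abs{c_j}\abs{\xi_j}\leq\gamma^{\ell+\ell'}\abs g_*\abs{g'}_*.
\]
Summing over degrees and harmonics shows that $\norm\cdot_\gamma$ is submultiplicative. Cauchy--Schwarz also gives $\sum_\ell\abs{g_\ell}_*\lesssim\norm g_{H^2(S^2)}$, which bounds the boundary term in \eqref{poisson} for the functions $v^{(j)}$.

\end{document}
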